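\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{Rem}{Remark}
\newtheorem{lem}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\bf A Short Proof of the Recursive Formulas for the Structure Constants of Projective Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jinzenji's recursive formulas, which express the structure constants of the quantum K\"ahler sub-ring of a degree $k$ Fano hypersurface in ${\bf P}^{N-1}$ through those of a degree $k$ hypersurface in ${\bf P}^{N}$. In matrix form, the recursion multiplies the integrand of a Cauchy integral by one monomial. Its compatibility with Givental's differential equation then follows from two telescoping sums. The same argument identifies the virtual structure constants of Calabi-Yau and general type hypersurfaces.
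\end{abstract}

\section{Introduction}
Fix $k\geq 1$, put $q=e^{t}$ and $\p=d/dt$, and consider the hypergeometric operator
\begin{equation}
D_{N}:=\p^{N-1}-kq\,(k\p+1)(k\p+2)\cdots(k\p+k-1).
\end{equation}
It acts on the space ${\cal F}:=e^{\ep t}\,{\bf C}((\ep))[[q]]$, on which $\p$ is invertible. Comparing powers of $q$, we find that the equation
\begin{equation}
D_{N}\Phi=\ep^{N-1}e^{\ep t}
\label{ode}
\end{equation}
has exactly one solution in ${\cal F}$:
\begin{equation}
\Phi^{N,k}=e^{\ep t}\sum_{d=0}^{\infty}q^{d}\,
\frac{\prod_{j=1}^{kd}(k\ep+j)}{\prod_{j=1}^{d}(\ep+j)^{N}}.
\end{equation}
Let $T$ be the operator on ${\cal F}$ that multiplies the coefficient of $q^{d}$ by $(\ep+1)\cdots(\ep+d)$. Then
\begin{equation}
\Phi^{N,k}=T\,\Phi^{N+1,k}.
\label{shift}
\end{equation}

By a theorem of Givental \cite{giv}, $D_{N}$ governs the quantum K\"ahler sub-ring of a smooth degree $k$ hypersurface $M_{N}^{k}\subset{\bf P}^{N-1}$ when $N-k\geq 2$. The structure constants of this ring depend on $N$ in a much less transparent way than $\Phi^{N,k}$ does. Recursive formulas leading from $N+1$ to $N$ were proposed for curves of low degree by Collino and Jinzenji \cite{cj}, and for all degrees by Jinzenji \cite{comp}, who proved them in \cite{gm}. His proof uses Givental's theorem, a uniqueness statement, and an identity that describes the effect of the recursion on the differential equation. Nearly all the work lies in this identity \cite[Theorem 4]{gm}. It is obtained by separating sums over iterated ordered partitions into bulk and boundary parts, and cancelling these by means of two non-associative products and a signed count of bracketings.

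In this paper we keep that outline, with Givental's theorem as the only external input, and replace the combinatorial part. To arbitrary constants we attach a matrix-valued Cauchy integral $\la f\ra_{d}$ of functions $f(u_{0},\ldots,u_{d})$. The given constants are the entries of $d\la 1\ra_{d}$, and those produced by the recursion are the entries of $d\la u_{0}\cdots u_{d-1}\ra_{d}$. One telescoping sum solves the Gauss-Manin systems of both. A second one shows that the two solutions are related by $T$, as in (\ref{shift}).

Several ideas used here come from earlier work. Jinzenji solved the recursion by an explicit residue integral (\cite{direct} for $d\leq3$, \cite{toric} in general). Jinzenji and Matsuzaka \cite{jm} obtained $\Phi^{N,k}$ by inserting powers of $u_{1}-u_{0}$ into that integral. The fact that inserting $2u_{j}-u_{j-1}-u_{j+1}$ splits it into a product is used in \cite{direct}. In \cite[Lemma 2.1]{grav} this fact is combined with the linear identity (\ref{abel}) below, in the Calabi-Yau case. Our Lemma \ref{calc}(b) and Lemma \ref{sol} are versions of these two observations for arbitrary constants. Because the constants are arbitrary, we need neither to solve the recursion nor to evaluate a hypergeometric residue. The operator $T$ is the quantum Lefschetz modification for a hyperplane \cite{kim,cg}, and Lemma \ref{gauge} is a Birkhoff factorization in the sense of \cite{cg,guest}. Sakai \cite{sakai} used such factorizations to compute the constants for fixed $N$. The points we have not found in the literature are the matrix form of the recursion (Lemma \ref{matrix}) and the closed formula (\ref{Q}) for the Birkhoff factor.

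Section 2 fixes the notation and states the results. Section 3.1 contains the whole proof of the recursive formulas. Sections 3.2--3.4 deduce the description of the virtual structure constants for $N-k=1$, $N-k=0$ and $N-k<0$.

\section{Structure Constants of Projective Hypersurfaces}
\subsection{Notation}
We write $c:=N-k$ throughout.
\begin{defi}
An array of level $N$ is a family $L=(L_{n}^{d})$ of complex numbers, indexed by $d\geq1$ and $n\in{\bf Z}$, such that $L_{n}^{d}=0$ unless $0\leq n\leq N-1-(N-k)d$.
\end{defi}
Let $h$ be the hyperplane class of $M_{N}^{k}$. For $c\geq1$, the structure constants of the quantum K\"ahler sub-ring are given by the genus $0$, degree $d$ Gromov-Witten invariants
\begin{equation}
L_{n}^{N,k,d}:=\frac{1}{k}\,GW_{d}(h,\,h^{N-2-n},\,h^{n-1+cd})
\qquad(0\leq n\leq N-1-cd).
\end{equation}
Extended by zero, they form an array $L^{N,k}$ of level $N$.

For variables $u_{0},\ldots,u_{d}$ we put
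\begin{equation}
r_{j}:=2u_{j}-u_{j-1}-u_{j+1}\qquad(0<j<d).
\end{equation}
The symbol $\oint du_{j}$ denotes $\frac{1}{2\pi\sqrt{-1}}$ times the integral over a circle $|u_{j}|=\rho_{j}$, where the positive radii satisfy
\begin{equation}
2\rho_{j}>\rho_{j-1}+\rho_{j+1}\qquad(0<j<d).
\label{radii}
\end{equation}
Thus, when the other variables lie on their circles, the disc $|u_{j}|\leq\rho_{j}$ contains the zero of $r_{j}$ and no zero of any other $r_{i}$. The solutions of (\ref{radii}) form a convex cone, so the integrals below do not depend on the choice of radii.

\subsection{The Recursive Formulas and the Virtual Structure Constants}
Following \cite{gm}, we put $u_{0}=x$, $u_{d}=y$ and define
\begin{equation}
Poly_{d}(x,y,z_{1},\ldots,z_{d-1}):=
d\oint\prod_{j=1}^{d-1}\frac{u_{j}^{2}\,du_{j}}{r_{j}\,(u_{j}-z_{j})}
\label{poly}
\end{equation}
for $|x|\leq\rho_{0}$, $|y|\leq\rho_{d}$, $|z_{j}|<\rho_{j}$. As prescribed there, the $j$-th contour encloses the two poles $u_{j}=(u_{j-1}+u_{j+1})/2$ and $u_{j}=z_{j}$. The integral is holomorphic near the origin, and rescaling shows that it is homogeneous of degree $d-1$. Hence it is a polynomial. Each of its monomials can be written uniquely as
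\begin{equation}
\mu=x^{a_{0}}z_{i_{1}}^{a_{1}}\cdots z_{i_{l-1}}^{a_{l-1}}y^{a_{l}},
\qquad 0=i_{0}<i_{1}<\cdots<i_{l}=d,\quad a_{1},\ldots,a_{l-1}\geq1.
\label{mono}
\end{equation}
\begin{defi}
Let $L$ be an array of level $N+1$. We denote by $\varphi(L)_{n}^{d}$ the number obtained from $Poly_{d}$ by the linear substitution
\begin{equation}
\mu\longmapsto\prod_{m=1}^{l}L_{n+\delta_{m}}^{i_{m}-i_{m-1}},\qquad
\delta_{m}:=(c+1)\,i_{m-1}-(a_{0}+\cdots+a_{m-1}).
\label{subst}
\end{equation}
\end{defi}
This number is $\phi(Poly_{d})$ of \cite{gm}. The shift is written there as
\[
\delta_{m}=(l-d)+(i_{m-1}-m+1)+c\,i_{m-1}+\sum_{j=m}^{l-1}(a_{j}-1)+a_{l},
\]
which agrees with (\ref{subst}) because $a_{0}+\cdots+a_{l}=d-1$. For instance, $Poly_{1}=1$ and $Poly_{2}=\frac{x+y}{2}+z_{1}$, so that
\[
\varphi(L)^{1}_{n}=L_{n}^{1},\qquad
\varphi(L)^{2}_{n}=\tfrac12(L_{n-1}^{2}+L_{n}^{2})+L_{n}^{1}L_{n+c}^{1}.
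\]
Lemma \ref{matrix} will show that $\varphi(L)$ is an array of level $N$. Our goal is the main theorem of \cite{gm}:
\begin{theorem}{\bf (Jinzenji)}
If $N-k\geq2$, then $L_{n}^{N,k,d}=\varphi(L^{N+1,k})_{n}^{d}$ for all $d\geq1$ and all $n$.
\label{main}
\end{theorem}

For arbitrary $N$, the {\it virtual structure constants} $\tilde{L}_{n}^{N,k,d}$ are the entries of the array $\tilde{L}^{N,k}:=\varphi^{N_{0}-N}(L^{N_{0},k})$, where $N_{0}$ is large. By Theorem \ref{main}, they do not depend on $N_{0}$. In the Calabi-Yau case we also recover the following results of \cite{gm}.
\begin{theorem}{\bf (Jinzenji)}
Put $\tilde{L}_{n}:=1+\sum_{d\geq1}\tilde{L}_{n}^{k,k,d}q^{d}$ and expand $\Phi^{k,k}=e^{\ep t}(w_{0}+w_{1}\ep+\cdots)$. Then
\begin{equation}
D_{k}=\frac{1}{\tilde{L}_{0}}\,\p\,\frac{1}{\tilde{L}_{1}}\,\p\cdots\p\,\frac{1}{\tilde{L}_{k-1}},
\label{fact}
\end{equation}
and we have $\tilde{L}_{n}=\tilde{L}_{k-1-n}$, $\tilde{L}_{0}=w_{0}$ and $\tilde{L}_{1}=\p(t+w_{1}/w_{0})$.
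\label{cy}
\end{theorem}

\section{The Gauss-Manin System of an Array}
\begin{defi}
The Gauss-Manin system of an array $L$ of level $N$ is
\begin{equation}
\p\psi_{\alpha}=\psi_{\alpha+1}+\sum_{d\geq1}q^{d}L_{N-2-\alpha}^{d}\,\psi_{\alpha+1-cd}
\qquad(\alpha\in{\bf Z}).
\label{gms}
\end{equation}
Its normalized solution is the solution in ${\cal F}$ with $\psi_{\alpha}=\ep^{\alpha}e^{\ep t}$ for $\alpha\geq N-1$.
\end{defi}
If we write $\psi_{\alpha}=e^{\ep t}\sum_{d}q^{d}\psi_{\alpha,d}$, the system becomes
\begin{equation}
(\ep+d)\,\psi_{\alpha,d}=\psi_{\alpha+1,d}+\sum_{j=1}^{d}L_{N-2-\alpha}^{j}\,\psi_{\alpha+1-cj,\,d-j}.
\label{coef}
\end{equation}
The sum vanishes for $\alpha\geq N-1$. Hence the normalized solution exists and is unique, by induction on $d$ and descending induction on $\alpha$. It has $\psi_{\alpha,0}=\ep^{\alpha}$. For fixed $d$ the sum also vanishes when $\alpha\ll0$, so $J_{d}:=(\ep+d)^{-\alpha}\psi_{\alpha,d}$ is independent of $\alpha\ll0$. We put
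\begin{equation}
J(L):=e^{\ep t}\sum_{d\geq0}q^{d}J_{d}=\lim_{j\rightarrow\infty}\p^{j}\psi_{-j}.
\label{J}
\end{equation}

\subsection{Fano case ($N-k\geq2$)}
If $c\geq1$, the sum in (\ref{coef}) vanishes for all $\alpha<0$, so $J(L)=\psi_{0}$. Moreover, the equations (\ref{gms}) with $0\leq\alpha\leq N-2$ express $\psi_{1},\ldots,\psi_{N-1}$ successively through $\psi_{0}$. They give $\psi_{N-1}=P_{L}\psi_{0}$ for a monic differential operator $P_{L}$ of order $N-1$. Therefore
\begin{equation}
P_{L}\,J(L)=\ep^{N-1}e^{\ep t}.
\label{PJ}
\end{equation}
The quantum differential system of $M_{N}^{k}$ consists of these $N-1$ equations for $L=L^{N,k}$, with $\psi_{N-1}$ replaced by $0$. It thus reduces to the scalar equation $P_{L}\psi_{0}=0$.
\begin{theorem}{\bf (Givental \cite[Section 9]{giv})}
If $N-k\geq2$ and $L=L^{N,k}$, then $P_{L}=D_{N}$.
\label{givth}
\end{theorem}
This is the form in which the theorem is used in \cite{gm} and \cite{sakai}. Comparing (\ref{PJ}) with (\ref{ode}), we obtain
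\begin{equation}
J(L^{N,k})=\Phi^{N,k}\qquad(N-k\geq2).
\label{JPhi}
\end{equation}

Theorem \ref{main} will follow from (\ref{JPhi}) and the next two statements. Both hold for every value of $N-k$.
\begin{lem}
An array $L$ of level $N$ is determined by $J(L)$.
\label{uniq}
\end{lem}
{\it proof)} Let $d$ be the lowest degree in which two arrays $L$ and $\hat{L}$ differ, and put $b_{\alpha}=L^{d}_{N-2-\alpha}-\hat{L}^{d}_{N-2-\alpha}$. By (\ref{coef}), the normalized solutions agree in degrees below $d$, and $\Delta_{\alpha}=\psi_{\alpha,d}-\hat{\psi}_{\alpha,d}$ satisfies $(\ep+d)\Delta_{\alpha}-\Delta_{\alpha+1}=b_{\alpha}\ep^{\alpha+1-cd}$. We divide by $(\ep+d)^{\alpha+1}$ and sum over $\alpha$:
\[
J_{d}-\hat{J}_{d}=\ep^{-cd}\sum_{\alpha}b_{\alpha}\Bigl(\frac{\ep}{\ep+d}\Bigr)^{\alpha+1}.
\]
The sum is a non-zero Laurent polynomial in $\ep/(\ep+d)$, so $J_{d}\neq\hat{J}_{d}$. Q.E.D.

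\begin{theorem}
For every array $L$ of level $N+1$, we have $J(\varphi(L))=T\,J(L)$.
\label{key}
\end{theorem}

To prove this, we use matrices $X=(X_{\alpha\beta})$ indexed by ${\bf Z}\times{\bf Z}$. We say that $X$ has degree $p$ if it is supported on the diagonal $\beta-\alpha=p$. All our matrices are sums of such diagonals with $p$ bounded below, so each entry of a product is a finite sum.

Fix an array $L$ of level $N+1$. Let $H$ and $B_{d}$ be the matrices of degree $1$ and $1-(c+1)d$ with entries
\[
H_{\alpha,\alpha+1}=1,\qquad (B_{d})_{\alpha,\,\alpha+1-(c+1)d}=L_{N-1-\alpha}^{d}.
\]
The Gauss-Manin system of $L$ then reads $\p\psi=(H+\sum_{d}q^{d}B_{d})\psi$. The level condition says that $B_{d}$ is supported in the quadrant $\alpha\leq N-1$, $\beta\geq0$.

Put $R(u):=\sum_{a\geq0}H^{a}u^{-a-1}$. If $f(u)=\sum f_{a}u^{a}$ is holomorphic on the closed disc bounded by the contour, then, entry by entry,
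\begin{equation}
\oint f(u)R(u)\,du=f(H):=\sum_{a\geq0}f_{a}H^{a},
\label{cauchy}
\end{equation}
and $f\mapsto f(H)$ is multiplicative.
\begin{defi}
For $d\geq1$ and $f(u_{0},\ldots,u_{d})$ holomorphic near the origin, we take small radii and put
\begin{align*}
G_{d}&:=\sum_{l=1}^{d}\ \sum_{0=i_{0}<\cdots<i_{l}=d}
R(u_{i_{0}})B_{i_{1}-i_{0}}R(u_{i_{1}})\cdots B_{i_{l}-i_{l-1}}R(u_{i_{l}}),\\
\la f\ra_{d}&:=\oint\frac{f\,G_{d}}{r_{1}\cdots r_{d-1}}\,du_{0}\cdots du_{d}.
\end{align*}
\end{defi}
The entries of $G_{d}$ are Laurent polynomials, so no question of convergence arises.

\begin{lem}
\label{calc}
\begin{itemize}
\item[(a)] $\la u_{0}f\ra_{d}=H\la f\ra_{d}$ and $\la u_{d}f\ra_{d}=\la f\ra_{d}H$.
\item[(b)] $\la f\ra_{j}\la g\ra_{d-j}=\la f(u_{0},\ldots,u_{j})\,r_{j}\,g(u_{j},\ldots,u_{d})\ra_{d}$ for $0<j<d$.
\item[(c)] $d\,\la1\ra_{d}=B_{d}$.
\item[(d)] $\la f\ra_{d}$ is supported in $\alpha\leq N-1$, $\beta\geq0$. If $f$ is homogeneous of degree $p$, then $\la f\ra_{d}$ has degree $p+1-(c+1)d$.
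\end{itemize}
\end{lem}
{\it proof)} (a) The function $f/(r_{1}\cdots r_{d-1})$ is holomorphic on the discs of $u_{0}$ and $u_{d}$, so (\ref{cauchy}) applies to these two variables.

(b) On the right-hand side $r_{j}$ cancels, and $G_{d}$ is multiplied by
\[
\bar{f}=\frac{f(u_{0},\ldots,u_{j})}{r_{1}\cdots r_{j-1}}\quad\mbox{and}\quad
\bar{g}=\frac{g(u_{j},\ldots,u_{d})}{r_{j+1}\cdots r_{d-1}}.
\]
Both are holomorphic on the disc of $u_{j}$. Hence the terms of $G_{d}$ that do not contain $R(u_{j})$ integrate to zero. The others add up to $XR(u_{j})Y$, where $G_{j}(u_{0},\ldots,u_{j})=XR(u_{j})$ and $G_{d-j}(u_{j},\ldots,u_{d})=R(u_{j})Y$, with $X$ and $Y$ independent of $u_{j}$. By (\ref{cauchy}),
\[
\oint\bar{f}\bar{g}\,XR(u_{j})Y\,du_{j}
=\Bigl(\oint\bar{f}\,XR(u_{j})\,du_{j}\Bigr)\Bigl(\oint\bar{g}\,R(u_{j})Y\,du_{j}\Bigr).
\]
The two factors have no variable in common, and the remaining integrations give $\la f\ra_{j}\la g\ra_{d-j}$.

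(c) Multiply $\rho_{1},\ldots,\rho_{d-1}$ by $\lambda\geq1$, which preserves (\ref{radii}), and let $\lambda\rightarrow\infty$. The terms of $G_{d}$ with $l>1$ contribute $O(1/\lambda)$ to each entry. The term $R(u_{0})B_{d}R(u_{d})$ gives in the limit $B_{d}$ times
\[
\oint\frac{du_{1}\cdots du_{d-1}}{r_{1}\cdots r_{d-1}}\Big|_{u_{0}=u_{d}=0}.
\]
We evaluate this with decreasing radii, integrating $u_{1},u_{2},\ldots$ in turn. At the $j$-th step $r_{j}$ has become $\frac{j+1}{j}u_{j}-u_{j+1}$, and its zero is the only enclosed pole. The value is $\prod_{j=1}^{d-1}\frac{j}{j+1}=\frac1d$.

(d) Since $R(u)$ is upper triangular, $G_{d}$ is supported in the same quadrant as the $B_{j}$. A word with $m$ letters $H$ or $B_{j}$ that occurs in $G_{d}$ has degree $m-(c+1)d$, and its coefficient is a monomial of degree $-m-1$ in the $u_{i}$. Rotating all the variables simultaneously, we see that its integral vanishes unless $m=p+1$. Q.E.D.

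\medskip
We can now put the recursion in matrix form.
\begin{lem}
$\varphi(L)$ is an array of level $N$. Its Gauss-Manin system is $\p\psi'=(H+\sum_{d}q^{d}B'_{d})\psi'$, where
\begin{equation}
B'_{d}:=d\,\la u_{0}u_{1}\cdots u_{d-1}\ra_{d}.
\label{Bprime}
\end{equation}
\label{matrix}
\end{lem}
{\it proof)} Compare the expansions
\[
\frac{u^{2}}{u-z}=u\Bigl(1+\sum_{a\geq1}z^{a}u^{-a}\Bigr),\qquad
R(u)=\sum_{a\geq1}H^{a-1}u^{-a}.
\]
They show that (\ref{poly}) and (\ref{Bprime}) involve the same integrals over $u_{1},\ldots,u_{d-1}$. We integrate over $u_{0}$ and $u_{d}$ by (\ref{cauchy}), and find that $B'_{d}$ is obtained from $Poly_{d}$ by replacing each monomial (\ref{mono}) with
\[
H^{a_{0}+1}B_{i_{1}-i_{0}}H^{a_{1}-1}B_{i_{2}-i_{1}}\cdots H^{a_{l-1}-1}B_{i_{l}-i_{l-1}}H^{a_{l}}.
\]
The factors to the left of the $m$-th $B$ have total degree $1-\delta_{m}$. In row $N-2-n$ of the product, this $B$ is therefore read in row $N-1-n-\delta_{m}$, where its entry is $L_{n+\delta_{m}}^{i_{m}-i_{m-1}}$. This is the rule (\ref{subst}). Since $B'_{d}$ has degree $1-cd$ by (d), we get
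\[
(B'_{d})_{N-2-n,\;N-1-n-cd}=\varphi(L)_{n}^{d}.
\]
By (a) and (d), $B'_{d}$ is supported in $\alpha\leq N-2$, $\beta\geq0$, which is the condition for level $N$. Q.E.D.

\medskip
Next we solve the two systems. Put $s_{i}:=1+u_{i}-u_{i-1}$, $S_{0}=S'_{0}:=1$ and
\begin{equation}
S_{d}:=\Bigl\la\frac{1}{s_{d}}\Bigr\ra_{d},\qquad
S'_{d}:=\Bigl\la\frac{u_{0}\cdots u_{d-1}}{s_{d}}\Bigr\ra_{d}\qquad(d\geq1).
\end{equation}
We have $r_{j}=s_{j}-s_{j+1}$ for $0<j<d$. When working in a fixed degree $d$, we also set $r_{d}:=s_{d}$. Then
\begin{equation}
\sum_{j=i}^{d}r_{j}=s_{i},\qquad\mbox{and hence}\qquad
\sum_{j=1}^{d}j\,r_{j}=\sum_{i=1}^{d}s_{i}=d+u_{d}-u_{0}.
\label{abel}
\end{equation}
For $1\leq j\leq d$ and $f=f(u_{0},\ldots,u_{j})$ we have
\begin{equation}
\la f\ra_{j}\,S_{d-j}=\Bigl\la\frac{f\,r_{j}}{s_{d}}\Bigr\ra_{d},\qquad
\la f\ra_{j}\,S'_{d-j}=\Bigl\la\frac{f\,r_{j}\,u_{j}\cdots u_{d-1}}{s_{d}}\Bigr\ra_{d},
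\label{prod}
\end{equation}
where empty products equal $1$. This is (b) if $j<d$, and is trivial if $j=d$.

\begin{lem}
Let $v$ be the column vector $(\ep^{\beta})_{\beta\in{\bf Z}}$. The normalized solutions $\psi$ for $L$ and $\psi'$ for $\varphi(L)$ are given by $\psi_{\alpha,d}=(S_{d}v)_{\alpha}$ and $\psi'_{\alpha,d}=(S'_{d}v)_{\alpha}$.
\label{sol}
\end{lem}
{\it proof)} By (c), (\ref{prod}), (\ref{abel}) and (a),
\[
\sum_{j=1}^{d}B_{j}S_{d-j}=\Bigl\la\frac{\sum_{j}j\,r_{j}}{s_{d}}\Bigr\ra_{d}
=\Bigl\la\frac{d+u_{d}-u_{0}}{s_{d}}\Bigr\ra_{d}=S_{d}(d+H)-HS_{d}.
\]
By (\ref{Bprime}), the same line holds for $B'$ and $S'$, with the factor $u_{0}\cdots u_{d-1}$ inserted in both brackets. Applying these identities to $v$ and using $Hv=\ep v$, we obtain the equations (\ref{coef}) of the two arrays. By (a) and (d), for $d\geq1$ the rows $\alpha\geq N$ of $S_{d}$ and the rows $\alpha\geq N-1$ of $S'_{d}$ vanish. Hence both solutions are normalized. Q.E.D.

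\medskip
It remains to compare $S$ with $S'$. Write $(u)_{i}:=u(u+1)\cdots(u+i-1)$. Since $s_{i}=(u_{i}+1)-u_{i-1}$, the divided difference $\tau_{i}$ below is a polynomial of degree $i-1$. We define
\begin{equation}
\tau_{i}:=\frac{(u_{i}+1)_{i}-(u_{i-1})_{i}}{s_{i}},\qquad
Q_{j}:=\Bigl\la\sum_{i=1}^{j}\tau_{i}\,u_{i}\cdots u_{j-1}\Bigr\ra_{j}.
\label{Q}
\end{equation}
\begin{lem}
For $d\geq1$, we have $\displaystyle S_{d}\,(H+1)\cdots(H+d)-S'_{d}=\sum_{j=1}^{d}Q_{j}S'_{d-j}$.
\label{gauge}
\end{lem}
{\it proof)} Put $\pi_{i}:=(u_{i}+1)_{i}\,u_{i}\cdots u_{d-1}$ for $0\leq i\leq d$. Then $\pi_{i-1}=(u_{i-1})_{i}\,u_{i}\cdots u_{d-1}$, so that $\pi_{i}-\pi_{i-1}=s_{i}\tau_{i}\,u_{i}\cdots u_{d-1}$. By (\ref{prod}) and (\ref{abel}),
\[
\sum_{j=1}^{d}Q_{j}S'_{d-j}
=\Bigl\la\frac{1}{s_{d}}\sum_{i=1}^{d}\tau_{i}\,u_{i}\cdots u_{d-1}\sum_{j=i}^{d}r_{j}\Bigr\ra_{d}
=\Bigl\la\frac{\pi_{d}-\pi_{0}}{s_{d}}\Bigr\ra_{d}.
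\]
Here $\pi_{d}=(u_{d}+1)\cdots(u_{d}+d)$ and $\pi_{0}=u_{0}\cdots u_{d-1}$, so the lemma follows from (a). Q.E.D.

\medskip\noindent
{\bf Proof of Theorem \ref{key})}
The polynomial that defines $Q_{j}$ has degree at most $j-1$. By (d), $Q_{j}$ is supported in $0\leq\beta\leq\alpha-cj$, so its rows $\alpha<cj$ vanish. For fixed $d$ and $\alpha\ll0$, Lemma \ref{gauge} therefore shows that $S'_{d}$ and $S_{d}(H+1)\cdots(H+d)$ have the same row $\alpha$. By Lemma \ref{sol},
\[
\psi'_{\alpha,d}=(\ep+1)\cdots(\ep+d)\,\psi_{\alpha,d}.
\]
Multiplying by $(\ep+d)^{-\alpha}$, we get $J(\varphi(L))=TJ(L)$. Q.E.D.

\medskip\noindent
{\bf Proof of Theorem \ref{main})}
Let $N-k\geq2$. Theorem \ref{key}, (\ref{JPhi}) and (\ref{shift}) give
\[
J(\varphi(L^{N+1,k}))=T\,\Phi^{N+1,k}=\Phi^{N,k}=J(L^{N,k}).
\]
Both arrays have level $N$, so they are equal by Lemma \ref{uniq}. Q.E.D.

\medskip
Iterating Theorem \ref{key} and using Lemma \ref{uniq} once more, we also obtain:
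\begin{cor}
For all $N$ and $k$, $\tilde{L}^{N,k}$ is the unique array $L$ of level $N$ with $J(L)=\Phi^{N,k}$.
\label{virt}
\end{cor}

\begin{Rem}
\label{rem}
{\rm An operator $\sum_{d\geq0}q^{d}A_{d}(\p)$ is determined by its value on any one series of the form $e^{\ep t}(1+O(q))$, as the lowest power of $q$ shows. Because of this, Theorem \ref{key} contains the identity \cite[Theorem 4]{gm}. Indeed, let $c\geq1$, let $L$ have level $N+1$, and write $P_{L}=\p^{N}-\sum_{d\geq1}q^{d}\Gamma_{d}(\p)$. We have $T\p=\p T$ and $Tq^{d}=\p\,q^{d}(\p+1)_{d-1}T$. Applying $\p^{-1}T$ to $P_{L}J(L)=\ep^{N}e^{\ep t}$ and comparing with (\ref{PJ}), we find
\[
P_{\varphi(L)}=\p^{N-1}-\sum_{d\geq1}q^{d}\,(\p+1)\cdots(\p+d-1)\,\Gamma_{d}(\p).
\]
This is that identity, which is written in \cite{gm} in the variable $w=1/\p$.}
\end{Rem}

\subsection{$N-k=1$ case}
Here Givental's theorem \cite{giv} states that $D_{N}$ annihilates $e^{k!q}\psi_{0}$ for every solution of the quantum differential system. Multiplying all the components by $e^{k!q}$ adds $k!$ to $L_{n}^{N,k,1}$ for $0\leq n\leq N-2$ and leaves the other constants unchanged. The resulting array $L$ has $P_{L}=D_{N}$, so $J(L)=\Phi^{N,k}$ by (\ref{PJ}). Corollary \ref{virt} gives
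\[
\tilde{L}_{n}^{k+1,k,d}=L_{n}^{k+1,k,d}+k!\,\delta_{d,1}\qquad(0\leq n\leq k-d).
\]

\subsection{Calabi-Yau case ($N-k=0$)}
{\bf Proof of Theorem \ref{cy})}
The system (\ref{gms}) for $\tilde{L}^{k,k}$ is $\p\psi_{\alpha}=\tilde{L}_{k-2-\alpha}\psi_{\alpha+1}$, where $\tilde{L}_{n}=1$ unless $0\leq n\leq k-1$. Hence $J=\p\psi_{-1}=\tilde{L}_{k-1}\psi_{0}$, and the right-hand side of (\ref{fact}) sends $J$ to $\psi_{k-1}=\ep^{k-1}e^{\ep t}$. So does $D_{k}$, because $J=\Phi^{k,k}$ by Corollary \ref{virt}. The two operators coincide by the first sentence of Remark \ref{rem}.

The anti-automorphism $\p\mapsto-\p$, $q\mapsto q$ sends $D_{k}$ to $(-1)^{k-1}D_{k}$. Thus (\ref{fact}) also holds for the array reversed by $n\mapsto k-1-n$. The series $J$ of the reversed array then solves (\ref{ode}), and Corollary \ref{virt} gives $\tilde{L}_{n}=\tilde{L}_{k-1-n}$.

We now have $\Phi^{k,k}=\tilde{L}_{0}\psi_{0}$ and $\p\psi_{0}=\tilde{L}_{1}\psi_{1}$. Descending induction in (\ref{coef}) shows that $\psi_{\alpha}=\ep^{\alpha}e^{\ep t}(1+O(\ep))$. The coefficient of $\ep^{0}$ in the first equation gives $\tilde{L}_{0}=w_{0}$. The coefficient of $\ep$ in the second gives $\tilde{L}_{1}=\p(t+w_{1}/w_{0})$. Q.E.D.

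\subsection{General type case ($N-k<0$)}
In \cite[Section 3.4]{gm}, the system (\ref{gms}) for $\tilde{L}^{N,k}$ is solved in the form $\p^{N-1+j}\psi_{-j}=F_{j}(q,\p)\psi_{N-1}$, where the pseudo-differential operator $F_{j}$ is written with the powers of $q$ on the left. We insert the normalized solution and let $j\rightarrow\infty$. By (\ref{J}) and Corollary \ref{virt}, $F_{\infty}(q,\ep)\,\ep^{N-1}e^{\ep t}=\p^{N-1}\Phi^{N,k}$, that is,
\begin{equation}
F_{\infty}(q,\p)=\sum_{d=0}^{\infty}q^{d}\,
\frac{\prod_{m=0}^{kd-1}(k\p+m)}{\prod_{j=0}^{d-1}(\p+j)^{N}}
=\p^{N-1}D_{N}^{-1}.
\end{equation}
Conversely, this equation determines the virtual structure constants by Lemma \ref{uniq}. These two statements are \cite[Theorem 7]{gm}.

\end{document}
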